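\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,url}

\newcommand{\Aff}{{\mathbb A}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Qbar}{{\overline{\Q}}}
\newcommand{\Zbar}{{\overline{\Z}}}
\newcommand{\OO}{{\mathcal O}}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Isog}{Isog}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Hilbert's tenth problem with integral constants]
{Isogenies and Hilbert's tenth problem over $\C(t)$ with integral constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Hilbert's tenth problem over $\C(t)$ is undecidable
if some of the unknowns may be required to be algebraic integers.
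As a consequence, the usual problem is undecidable over every proper subring
of $\Qbar(t)$ that contains $\Zbar[t]$.
The reason is that the ring $\Zbar$ of algebraic integers,
whose first-order theory is decidable,
has an undecidable existential theory once isogeny of elliptic curves
is added to the language.
In that language we also define $\Z$ in $\Zbar$
by a universal-existential formula with one universal quantifier.
\end{abstract}

\maketitle

\section{Introduction}\label{S:introduction}

\subsection{Background}
Hilbert's tenth problem over a ring asks for an algorithm that decides whether
a system of polynomial equations has a solution in that ring.
Over $\Z$ there is none \cite{Mat70}.
To carry this result to another ring, one tries to define $\Z$ in it
by a formula that is as simple as possible.
For $\Q$, B.~Poonen \cite{Poo09} found a universal-existential formula,
and J.~Koenigsmann \cite{Koe16} a universal one.
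In recent preprints, OpenAI \cite{OAI26} gave a negative answer
to the problem over $\Q$,
and M.~Bhargava and A.~Burungale \cite{BB26}
gave an existential definition of $\Z$ in $\Q$.

Among function fields, the outstanding open case is $\C(t)$.
The answer is negative for $\R(t)$ \cite{Den78},
for $\F_q(t)$ \cite{Phe91,Vid94}, and for $\C(t_1,t_2)$ \cite{KR92},
but for $\C(t)$ even the full first-order theory is not known to be undecidable.
The quaternion algebras used in \cite{Poo09} are of no help here,
since the Brauer group of $\C(t)$ is trivial.
Two approaches have been considered.
\begin{enumerate}
\item
J.~Denef \cite{Den78} represents integers by the endomorphisms of
an elliptic curve, viewed as rational functions,
and recovers the integers by evaluating these functions at a point.
This proves undecidability for local rings such as $\C[t]_{(t)}$:
see \cite{Zah02,MB05}.
In the field $\C(t)$, no way of defining evaluation at a point is known.
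\item
The same elliptic curves show that the set of CM $j$-invariants,
and the set of pairs of $j$-invariants of isogenous curves,
are definable in $\C(t)$.
One may hope to get undecidability from this structure on the constants.
T.~Scanlon \cite{Sca25} showed, however,
that $\C$ with a predicate for the CM $j$-invariants is decidable.
For a recent result on $\C(t)$ itself,
see the proof by S.~Dembner and C.~Franklin \cite{DF26} that it is unstable.
\end{enumerate}

\subsection{Our results}
We show that the second approach succeeds
as soon as one can impose an integrality condition on constants.
We do not know how to remove that condition,
so we do not settle Hilbert's tenth problem over the pure field $\C(t)$.

A domain $R$ is {\em absolutely integrally closed}
if every monic polynomial in $R[X]$ is a product of linear factors in $R[X]$.
The main examples are the ring $\Zbar$ of all algebraic integers
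and the valuation rings of algebraically closed fields.
Hilbert's tenth problem over $\Zbar$ has a {\em positive} answer,
by a theorem of R.~Rumely \cite{Rum86},
and L.~van den Dries \cite{vdD88} proved that the whole first-order theory
of $\Zbar$ is decidable.

Throughout the paper, $R$ is an absolutely integrally closed domain
of characteristic $0$.
If $R$ is not a field, we fix a nonzero nonunit $\pi \in R$,
and we take $\pi$ to be a prime number if $\Q \not\subseteq R$.
Thus $\Z[\pi]=\Z$ when $R=\Zbar$.
For $A,B,A',B' \in R$, let $\Isog(A,B,A',B')$ mean that
\[
	Y^2=X^3+AX+B \qquad\text{and}\qquad Y^2=X^3+A'X+B'
\]
are elliptic curves and are isogenous
over the algebraically closed field $\Frac R$.

\begin{theorem}\label{T:isogeny}
If $R$ is not a field, then the positive existential theory of $R$
in the language of rings with $\pi$ and $\Isog$ is undecidable.
\end{theorem}

\begin{theorem}\label{T:function field}
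Suppose that $R$ is not a field,
and let $k$ be an algebraically closed field containing $R$.
There is no algorithm that decides whether a finite system of equations
\[
	f_i(a_1,\ldots,a_m,x_1,\ldots,x_n)=0
\]
with coefficients in $\Z[\pi,t]$ has a solution with $a_1,\ldots,a_m \in R$
and $x_1,\ldots,x_n \in k(t)$.
\end{theorem}

No condition is placed on the zeros, poles, or degrees of the $x_i$.
For $R=\Zbar$, the two theorems say the following.
\begin{enumerate}
\item[(a)]
No algorithm decides whether a $\Z$-scheme of finite type has a $\Zbar$-point
at which finitely many given pairs of Weierstrass equations
define isogenous elliptic curves over $\Qbar$.
\item[(b)]
No algorithm decides,
given a morphism $V \to T \times \Aff^1$ of $\Z$-schemes of finite type,
whether there exists $\tau \in T(\Zbar)$ such that
$V_\tau \to \Aff^1$ has a rational section over $\Qbar$.
\end{enumerate}
Replacing $T(\Zbar)$ by $T(\Qbar)$ in (b) would give a negative answer to
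Hilbert's tenth problem over $\Qbar(t)$, or equivalently over $\C(t)$,
with coefficients in $\Z[t]$.

The next result involves no extra predicate.
It leaves only one undecided case
among the rings between $\Zbar[t]$ and its fraction field.

\begin{theorem}\label{T:subrings}
If $A$ is any ring with $\Zbar[t] \subseteq A \subsetneq \Qbar(t)$,
then Hilbert's tenth problem over $A$, with coefficients in $\Zbar[t]$,
has a negative answer.
\end{theorem}

Finally, we prove an analogue of the main theorem of \cite{Poo09}.

\begin{theorem}\label{T:definition}
In the language of rings with $\Isog$, the set $\Z$ is definable in $\Zbar$
by a positive formula consisting of one universal quantifier
followed by existential quantifiers.
Hence $\Z$ is definable in $\C(t)$ with a constant for $t$
and a predicate for $\Zbar$.
\end{theorem}

The proofs use Tate curves.
Near a cusp, an isogeny raises the Tate parameter $q$ to a rational power $r$.
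This exponent can be read in two ways:
as a ratio of valuations, and as the derivative of $\log q^r$
with respect to $\log q$.
Comparing the two transfers the multiplication of $R$ to the value group.
The second reading is a version of the classical congruence
$(\epsilon^n-1)/(\epsilon-1) \equiv n \pmod{\epsilon-1}$,
which B.~Mazur, K.~Rubin, and A.~Shlapentokh \cite{MRS24}
apply to units in order to define $\Z$ in some large rings of algebraic integers.
Coding integers by valuations is also a familiar device:
see \cite{Phe91}, for example.

Only the case $\Q \subseteq R$ of Theorems \ref{T:isogeny}
and~\ref{T:function field} uses the negative answer over $\Q$.
The results for $\Zbar$, and Theorem~\ref{T:subrings}, are independent of it.

\section{Tate curves}\label{S:Tate}

For elements $u,u'$ of a domain of characteristic $0$, write $u \approx u'$
if $uu' \ne 0$ and the elliptic curves with $j$-invariants $1/u$ and $1/u'$
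are isogenous over an algebraic closure of the fraction field.
Let $\Phi_m \in \Z[X,Y]$ be the modular polynomial of level $m$.
For nonzero $u,u'$, we have $u \approx u'$ if and only if
$\Phi_m(1/u,1/u')=0$ for some $m \ge 1$ \cite[Chapter~5, \S3]{Lan87}.
In particular, the relation $u \approx u'$ is preserved by any homomorphism
to a domain of characteristic $0$ that does not kill $uu'$.

Let $j(q)=q^{-1}+744+\cdots \in \Z((q))$ be the usual $q$-expansion,
and let $\zeta_d=e^{2\pi i/d}$.
By \cite[Chapter~5, \S2]{Lan87}, we have the identity
\begin{equation}\label{E:factorization}
	\Phi_m(X,j(y^m)) =
	\prod_{\substack{ad=m,\ a>0,\ 0 \le b<d \\ \gcd(a,b,d)=1}}
	\bigl(X-j(\zeta_d^b \, y^{a^2})\bigr)
\end{equation}
in $\Z[\zeta_m]((y))[X]$.
Define
\[
	J(q) = 1/j(q) \in q+q^2\Z[[q]],
\]
and let $Q(u) \in u+u^2\Z[[u]]$ be its inverse under composition.

In this section, $\Omega$ is an algebraically closed field
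of characteristic $0$ that is complete for a nontrivial
nonarchimedean absolute value, and $\OO$ is its valuation ring.
The series $J$ and $Q$ define mutually inverse bijections
of the open unit disk in $\Omega$, and they preserve absolute values.

\begin{lemma}\label{L:Tate}
\hfill
\begin{enumerate}
\item[(i)]
For all positive integers $a,b$, we have $J(y^b) \approx J(y^a)$ in $\Z[[y]]$.
\item[(ii)]
If $u,u' \in \Omega$ satisfy $|u|<1$, $|u'|<1$, and $u \approx u'$,
then $Q(u')^b=Q(u)^a$ for some positive integers $a,b$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $m=ab/\gcd(a,b)^2$.
For every $\tau$ in the upper half plane, there is a cyclic isogeny of degree $m$
between $\C/(\Z+\Z a\tau)$ and $\C/(\Z+\Z b\tau)$.
Hence $\Phi_m(j(y^b),j(y^a))=0$.

(ii) Choose $m$ with $\Phi_m(1/u',1/u)=0$,
and choose $y \in \Omega$ with $y^m=Q(u)$.
The series in \eqref{E:factorization} have integral coefficients,
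so they converge at $y$.
Thus $u'=J(\zeta y^{a^2})$ for some $a \ge 1$
and some $\zeta$ with $\zeta^m=1$.
So $Q(u')^m=Q(u)^{a^2}$.
\end{proof}

We now introduce the condition on which the whole paper rests.
Given a domain $S$ of characteristic $0$ and $\delta,x,u,u' \in S$,
say that {\em $T(\delta,x,u,u')$ holds in $S$}
if $u,u' \in \delta S$ and there exist $e,e' \in S$ such that
\begin{equation}\label{E:T}
	u \approx u'
	\qquad\text{and}\qquad
	u(1+\delta^2+\delta^3 e) \approx u'(1+\delta^2 x+\delta^3 e').
\end{equation}
This forces $\delta \ne 0$.
It depends on $x$ only modulo $\delta S$.

\begin{lemma}\label{L:reading}
Suppose that $T(\delta,x,u,u')$ holds in $\OO$, that $|\delta|<1$,
and that $|\delta| \le |p|$ for every prime number $p$.
Then $r = \log|u'|/\log|u|$ is a positive rational number,
and its image in $\Omega$ satisfies $|x-r| \le |\delta|$.
\end{lemma}

\begin{proof}
Let $w \approx w'$ be the second relation in \eqref{E:T}.
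Then $|w|=|u|<1$ and $|w'|=|u'|<1$.
By Lemma~\ref{L:Tate}(ii), there are positive integers $a,b,a',b'$ with
\[
	Q(u')^b=Q(u)^a \qquad\text{and}\qquad Q(w')^{b'}=Q(w)^{a'}.
\]
Taking absolute values shows that $a/b=r=a'/b'$.
After raising the two equations to suitable powers,
we may assume that $a=a'$ and $b=b'$.
Then
\begin{equation}\label{E:ratio}
	\left(\frac{Q(w')}{Q(u')}\right)^b = \left(\frac{Q(w)}{Q(u)}\right)^a.
\end{equation}

Write $Q(X)=Xg(X)$ with $g \in 1+X\Z[[X]]$.
Since $w-u \in \delta^3\OO$, we have $g(w)/g(u) \in 1+\delta^3\OO$.
The same holds for $w'$ and $u'$, so
\[
	\frac{Q(w)}{Q(u)} \in 1+\delta^2+\delta^3\OO
	\qquad\text{and}\qquad
	\frac{Q(w')}{Q(u')} \in 1+\delta^2x+\delta^3\OO.
\]
The hypothesis on $\delta$ gives $|n| \ge |\delta|^{n-1}$ for all $n \ge 1$.
So for $z \in \delta^2\OO$ and $n \ge 2$ we have $|z^n/n| \le |\delta|^{n+1}$,
and hence $\log(1+z) \in z+\delta^3\OO$.
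Apply the nonarchimedean logarithm to \eqref{E:ratio}, and divide by $b\delta^2$.
This gives $x+\delta c' = r(1+\delta c)$ for some $c,c' \in \OO$.
Thus $r \in \OO$ and $x-r \in \delta\OO$.
\end{proof}

Conversely, every positive rational number
occurs in a power series solution of~\eqref{E:T}.

\begin{lemma}\label{L:formal}
Let $B$ be a domain of characteristic $0$,
and let $a,b$ be positive integers with $b \in B^\times$.
Let $\delta \in B$ be such that $\delta \ne 0$ and $1+\delta^2/b \ne 0$.
Then
\[
	T(\delta,\; a/b,\; J(y^b),\; J(y^a))
\]
holds in every subring of $(\Frac B)((y))$
that contains $B[[y]]$, $y^a/\delta$, and $y^b/\delta$.
\end{lemma}

\begin{proof}
Write $J(q)=qG(q)$ with $G \in 1+q\Z[[q]]$.
This shows that $\delta$ divides $J(y^a)$ and $J(y^b)$ in the given ring.
Let $\lambda=1+\delta^2/b$.
By Lemma~\ref{L:Tate}(i) and the substitution $y \mapsto \lambda y$,
we have $J(y^b) \approx J(y^a)$ and $J(\lambda^b y^b) \approx J(\lambda^a y^a)$.
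For $n \in \{a,b\}$, we have $\lambda^n \in 1+(n/b)\delta^2+\delta^4B$
and $G(\lambda^n y^n)-G(y^n) \in \delta^2 y^n B[[y]]$.
Therefore
\[
	\frac{J(\lambda^n y^n)}{J(y^n)}
	= \lambda^n \, \frac{G(\lambda^n y^n)}{G(y^n)}
	\in 1+\frac{n}{b}\,\delta^2
	+\delta^3\left(\delta B+\frac{y^n}{\delta}B[[y]]\right).
\]
Taking $n=b$ gives $e$, and taking $n=a$ gives $e'$.
\end{proof}

\section{Specialization}\label{S:specialization}

For a nonzero nonunit $\delta \in R$, define
\[
	R_\delta = \left\{ \frac{a}{1+\delta b} : a,b \in R \right\}.
\]
This is a localization of $R$, so it is absolutely integrally closed.
Its Jacobson radical contains $\delta$.
If a prime number $p$ is a nonunit in $R$, then $R_p$ contains $\Z_{(p)}$,
and hence contains every algebraic number that is integral over $\Z_{(p)}$.

\begin{lemma}\label{L:translation}
Every positive existential formula over $R_\delta$
in the language of rings with $\approx$ can be effectively translated
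into a positive existential formula over $R$ in the language of rings
with $\Isog$, having $\delta$ as an extra variable.
\end{lemma}

\begin{proof}
Represent elements of $R_\delta$ by fractions $a/(1+\delta b)$,
and clear the denominators, which are never $0$.
We have $u \approx u'$ if and only if there exist $A,B,A',B' \in R$
satisfying $\Isog(A,B,A',B')$ and
\[
	4A^3+27B^2=6912A^3u, \qquad 4A'^3+27B'^2=6912A'^3u'. \qedhere
\]
\end{proof}

We need to turn the solutions given by Lemma~\ref{L:formal}
into solutions in $R_\delta$.
Substituting a small number for $y$ is not enough.
When $R=\Zbar$, for instance, we need algebraic values,
and they must satisfy the required conditions at all places dividing $\delta$
simultaneously.
The next lemma suffices when $y$ may be taken arbitrarily small.

\begin{lemma}\label{L:near cusp}
Let $\delta \in R$ be a nonzero nonunit, let $S=R_\delta$, and let $k=\Frac R$.
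Let $C$ be a finitely generated $S$-subalgebra of $S+yk[[y]]$,
and let $c \in C$ be nonzero.
Then there is an $S$-algebra homomorphism $C \to S$ that does not kill $c$.
\end{lemma}

\begin{proof}
Write $C=S[g_1,\ldots,g_n]$ with $g_1=c$.
By Artin approximation \cite[Theorem~1.10]{Art69},
there are power series in $k[[y]]$ that are algebraic over $k(y)$,
that satisfy all the polynomial relations over $k$ satisfied by the $g_i$,
and that agree with the $g_i$ to any prescribed order.
So we may assume that the $g_i$ are algebraic over $k(y)$.

Then $F=k(y,g_1,\ldots,g_n)$ is the function field of a smooth projective curve,
and the $y$-adic valuation on $F$ corresponds to a point $P$ of the curve.
By the Riemann--Roch theorem,
there is a nonconstant $z \in F$ whose only zero is $P$.
The local ring at $P$ is then the integral closure of $k[z]_{(z)}$ in $F$.
Hence the characteristic polynomial $\chi_i(X)$ of $g_i$ for $F/k(z)$
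has coefficients in $k[z]_{(z)}$,
and it reduces modulo $z$ to a power of $X-g_i(P)$.
Here $g_i(P)$ is the constant term of $g_i$, which lies in $S$.
So there exists $h \in k[z]$ such that every coefficient of every $\chi_i$
has the form
\begin{equation}\label{E:coefficient}
	s+\frac{z f(z)}{1+z h(z)} \qquad\text{with $s \in S$ and $f \in k[z]$}.
\end{equation}

Choose a nonzero $d \in R$ such that $dh$ and all the polynomials $df$
lie in $R[z]$.
For every $z_0 \in \delta d R$, we have $z_0h(z_0) \in \delta R$
and $z_0f(z_0) \in R$,
so the value of \eqref{E:coefficient} at $z_0$ is defined and lies in $S$.
Since $\delta dR$ is infinite, we may choose $z_0$ so that
the constant coefficient of $\chi_1$ does not vanish at $z_0$.
Since $k$ is algebraically closed, evaluation at $z_0$ extends from
$k[z,(1+zh)^{-1}]$ to a $k$-valued homomorphism on the integral extension
generated by the $g_i$.
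It maps each $g_i$ to a zero of a monic polynomial in $S[X]$,
and hence into $S$.
It does not kill $g_1$.
\end{proof}

In Section~\ref{S:undecidability} we will also need to prescribe
the valuation of $y$ exactly.
For this we use the following case of a theorem of L.~Moret-Bailly
\cite[Th\'eor\`eme~1.3]{MB89}:
{\em if $X$ is a smooth geometrically integral $\Q$-variety
and $U \subseteq X(\Q_p)$ is nonempty and open,
then there are a number field $L$ in which $p$ splits completely
and a point of $X(L)$ whose image under every embedding $L \to \Q_p$ lies in $U$.}

\begin{lemma}\label{L:annulus}
Suppose that the prime number $p$ is a nonunit in $R$.
Let $C$ be a finitely generated subring of
$\Z_{(p)}[[y]][y/p,\,p/y] \subseteq \Q((y))$, and let $c \in C$ be nonzero.
Then there is a homomorphism $C \to R_p$ that does not kill $c$.
\end{lemma}

\begin{proof}
Let $X=\Spec (C[1/c] \otimes \Q)$.
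It is geometrically integral, because $\Q$ is algebraically closed in $\Q((y))$.
After replacing $c$ by a nonzero multiple, we may assume that $X$ is smooth.
Let $U \subseteq X(\Q_p)$ be the open set on which a finite set of generators
of $C$ takes values in $\Z_p$.

For $\eta \in p\Z_p^\times$, substituting $\eta$ for $y$
defines a homomorphism $C \to \Z_p$.
A nonzero element of $\Z_p[[y]]$ has only finitely many zeros in $p\Z_p$,
so $c(\eta) \ne 0$ for some such $\eta$.
Thus $U \ne \emptyset$.
Moret-Bailly's theorem now gives a homomorphism from $C$ to a number field
that does not kill $c$ and whose image is integral at every prime above $p$.
Such algebraic numbers lie in $R_p$.
\end{proof}

\begin{remark}\label{R:preserve}
These two lemmas let us specialize any instance of $T(\delta,x,u,u')$.
Take $C$ to contain $\delta,x,u/\delta,u'/\delta,e,e'$,
and let $c$ be the product of the four elements related in \eqref{E:T}.
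To keep an element a unit, include its inverse in $C$.
\end{remark}

\begin{lemma}\label{L:existence}
Let $S=R_{\delta_0}$ for a nonzero nonunit $\delta_0 \in R$.
Let $\delta \in \delta_0 S$ be nonzero,
and let $a,b$ be positive integers with $b \in S^\times$.
Then there exist $u,u' \in S$ such that $T(\delta,a/b,u,u')$ holds in $S$.
\end{lemma}

\begin{proof}
The element $1+\delta^2/b$ is a unit of $S$.
Lemma~\ref{L:formal} with $B=S$ gives a solution in $S+y(\Frac R)[[y]]$.
Specialize it by Lemma~\ref{L:near cusp} and Remark~\ref{R:preserve}.
\end{proof}

\section{Definition of $\Z$}\label{S:definition}

By Lemma~\ref{L:translation},
the next result implies the first assertion of Theorem~\ref{T:definition}.
The second assertion then follows from Lemma~\ref{L:Denef} below.
As in \cite{Poo09}, the universal quantifier serves to run through the primes.

\begin{theorem}\label{T:formula}
Let $R=\Zbar$.
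An element $x \in R$ lies in $\Z$ if and only if
\[
	(\forall d \in R) \quad \bigl[\; d=0 \;\;\lor\;\;
	(\exists u,u' \in R_{2d})\;\; T(2d,x,u,u') \text{ holds in } R_{2d} \;\bigr].
\]
\end{theorem}

\begin{proof}
Suppose that $x \in \Z$ and $d \ne 0$.
Then $2d$ is a nonzero nonunit that divides some positive integer,
so there is a positive integer $a$ with $a \equiv x \pmod{2d}$.
Lemma~\ref{L:existence} gives $u,u'$ satisfying $T(2d,a,u,u')$,
and hence $T(2d,x,u,u')$.

Conversely, suppose that $x$ satisfies the formula.
Let $p$ be a prime number, and let $\iota\colon \Qbar \to \C_p$ be an embedding.
For $d=p^N$ with $N \ge 1$, the map $\iota$ sends $R_{2d}$
into the valuation ring of $\C_p$.
By Lemma~\ref{L:reading}, $\iota(x)$ is within $|p|^N$ of a rational number.
This holds for all $N$, so $\iota(x) \in \Q_p$.
Thus every prime splits completely in $\Q(x)$.
In particular no prime ramifies, so $\Q(x)=\Q$ by Minkowski's theorem.
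Hence $x \in \Zbar \cap \Q=\Z$.
\end{proof}

\section{Removing the universal quantifier}\label{S:undecidability}

An existential formula can ask for an approximation of $x$ by a rational number
to only one precision at a time.
To draw an exact conclusion from a congruence,
we must bound the height of that rational number in terms of the precision.
This is where the first reading of the exponent in Lemma~\ref{L:reading} is used.

We will use the following standard fact.
If $C$ is a noetherian domain and $\pi \in C$ is a nonzero nonunit,
then some discrete valuation on $\Frac C$ is nonnegative on $C$
and positive on $\pi$.
So if $C$ has characteristic $0$,
it embeds in a ring $\OO$ as in Section~\ref{S:Tate}, with $|\pi|<1$.

\begin{proof}[Proof of Theorem~\ref{T:isogeny}]
Let $S=R_\pi$.
By Lemma~\ref{L:translation}, we may work over $S$ with the relation $\approx$.

{\em Case 1:} $\pi=p$ is a prime number.
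Consider finite systems in unknowns $a_0,a_1,\ldots,a_n$ consisting of
the equation $a_0=1$ and equations of the forms
\[
	a_i+a_j=a_l \qquad\text{and}\qquad a_ia_j=a_l.
\]
By \cite{Mat70}, no algorithm decides
whether such a system has a solution in $\Z_{\ge 0}$.

For $z \in S$, let $I(z)$ be the condition
that $T(pz,z,u,u')$ holds in $S$ for some $u,u'$.
Given a system as above, consider the following conditions on
$\delta,z_0,\ldots,z_n,x_0,\ldots,x_n \in S$.
\begin{enumerate}
\item[(A)]
We have $z_0=p$ and $\delta \in (z_0 \cdots z_n)^2 S$,
and $I(\delta),I(z_0),\ldots,I(z_n)$ hold.
\item[(B)]
For each $i$, there exist $u \in \delta S^\times$ and $u' \in \delta z_i S^\times$
such that $T(\delta,x_i,u,u')$ holds in $S$.
\item[(C)]
For each equation $a_i+a_j=a_l$, we have $z_iz_j=z_l$.
\item[(D)]
For each equation $a_ia_j=a_l$, we have
\[
	(x_i-1)(x_j-1) \equiv (x_l-1)(x_0-1) \pmod{\delta S}.
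\]
\end{enumerate}
These conditions are positive existential.
We claim that they can be satisfied
if and only if the system has a solution in $\Z_{\ge 0}$.

Suppose that $(a_0,\ldots,a_n)$ is a solution.
Choose $N \ge 2(a_0+\cdots+a_n)$ prime to $p$, and put
\[
	\delta=p^N, \qquad z_i=p^{a_i}, \qquad x_i=1+a_i/N.
\]
Then (C) and (D) hold.
Lemma~\ref{L:existence} shows that $I(p^m)$ holds for every $m \ge 0$,
so (A) holds.
For (B), apply Lemma~\ref{L:formal} with $B=\Z_{(p)}$, $a=N+a_i$, and $b=N$.
It shows that $T(\delta,x_i,J(y^N),J(y^{N+a_i}))$ holds
in $\Z_{(p)}[[y]][y/p,\,p/y]$.
In this ring, $J(y^m)/p^m$ is a unit for every $m \ge 1$.
So Lemma~\ref{L:annulus} and Remark~\ref{R:preserve} give~(B).

Conversely, suppose that (A)--(D) hold.
Let $C$ be the subring of $S$ generated by the finitely many elements involved,
including all witnesses to the existential quantifiers.
Since $p$ is a nonunit in $C$, we may embed $C$ in a ring $\OO$ with $|p|<1$.

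Let $z$ be one of $\delta,z_0,\ldots,z_n$.
The condition $I(z)$ implies $z \ne 0$,
and by Lemma~\ref{L:reading} it gives $r \in \Q$ with $|z-r| \le |pz|<|z|$.
So $|z|=|r|$ is an integer power of $|p|$.
We may therefore write
\[
	|\delta|=|p|^N \qquad\text{and}\qquad |z_i|=|p|^{a_i}
\]
with $N,a_0,\ldots,a_n \in \Z_{\ge 0}$.
By (A), $a_0=1$ and $N \ge 2(a_0+\cdots+a_n)$.
By (C), the $a_i$ satisfy the additive equations.
By (B) and Lemma~\ref{L:reading},
\[
	\left| x_i-\frac{N+a_i}{N} \right| \le |p|^N
\]
for each $i$.
So for each multiplicative equation, (D) gives
\[
	\left| \frac{a_ia_j-a_l}{N^2} \right| \le |p|^N.
\]
Thus $p^N$ divides the integer $a_ia_j-a_l$.
But $0 \le a_ia_j<2^{a_i+a_j} \le p^N$ and $0 \le a_l<p^N$.
Hence $a_ia_j=a_l$.
This proves the claim.

{\em Case 2:} $\Q \subseteq R$.
Given $f \in \Z[X_1,\ldots,X_n]$, consider the following condition on
$x_1,\ldots,x_{2n} \in S$:
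for each $i$ there exist $u,u'$ such that $T(\pi,x_i,u,u')$ holds in $S$, and
\[
	f(x_1-x_{n+1},\ldots,x_n-x_{2n}) \in \pi S.
\]
If $f$ has a rational zero, write each coordinate as a difference
of positive rational numbers;
Lemma~\ref{L:existence} shows that these satisfy the condition.

Conversely, given $x_i$ satisfying the condition,
embed the $\Q$-algebra generated by $\pi$, the $x_i$, and the witnesses
in a ring $\OO$ with $|\pi|<1$.
The absolute value is trivial on $\Q$.
Lemma~\ref{L:reading} gives $r_i \in \Q$ with $|x_i-r_i|<1$.
Then $f(r_1-r_{n+1},\ldots,r_n-r_{2n})$ is a rational number
of absolute value less than $1$, so it is $0$.
This completes the proof, since no algorithm decides whether
$f$ has a rational zero (\cite{OAI26} or \cite[Corollary~1.2]{BB26}).
\end{proof}

\section{Rational functions}\label{S:rational functions}

The following lemma is well known; it is the observation underlying \cite{Den78}.

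\begin{lemma}\label{L:Denef}
Let $k$ be an algebraically closed field of characteristic $0$.
Two elliptic curves $E\colon Y^2=X^3+AX+B$ and $E'\colon Y^2=X^3+A'X+B'$
over $k$ are isogenous if and only if there exist $x,y \in k(t)$ such that
$y \ne 0$ and
\begin{equation}\label{E:twist}
	(t^3+At+B)\,y^2=x^3+A'x+B'.
\end{equation}
\end{lemma}

\begin{proof}
An isogeny $E \to E'$ commutes with $-1$,
so it has the form $(X,Y) \mapsto (x(X),Yy(X))$ with $y \ne 0$.
Conversely, a solution of \eqref{E:twist} defines a morphism $E \to E'$
by the same formula.
If $y \ne 0$, then $Yy(X)$ is nonconstant, and so is the morphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:function field}]
Whether two elliptic curves are isogenous is unchanged by an extension of
algebraically closed fields.
Also, the nonvanishing of $y$ and of the two discriminants can be expressed
by equations over the field $k(t)$.
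So Lemma~\ref{L:Denef} expresses $\Isog$ by equations
with additional unknowns in $k(t)$.
Disjunctions can be expressed by taking products.
Now apply Theorem~\ref{T:isogeny}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:subrings}]
Let $R=A \cap \Qbar$.
Since $\Zbar$ is a B\'ezout domain, $R$ is a localization of $\Zbar$,
so $R$ is absolutely integrally closed.
An elliptic curve over $\Qbar$ has only constant points over $\Qbar(t)$, so
\[
	R=\{x \in A : (\exists y \in A)\; y^2=x^3+1\}.
\]

We next show that $R-\{0\}$ is diophantine over $A$.
This is clear if $R=\Qbar$.
Otherwise some prime number $p$ is a nonunit in $R$, and hence in $A$.
We claim that $d \in R$ is nonzero if and only if there exist $x,y,z \in A$ with
\[
	dz=(x^2+x+pt)(1+py).
\]
The right side is never $0$, because $1-4pt$ is not a square in $\Qbar(t)$
and $p \notin A^\times$.
Conversely, a nonzero $d \in R$ divides an integer $p^Nm$ with $p \nmid m$.
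By Hensel's lemma there exists $x \in \Z[t]$ with $x^2+x+pt \in p^N\Z[t]$,
and there exists $y \in \Z$ with $m \mid 1+py$.
This proves the claim.

The ring $A'=A \otimes \Q$ consists of the fractions $a/d$
with $a \in A$ and $d \in R-\{0\}$.
So any system of equations with some unknowns in $A'$ and some in $R$
can be translated into a system over $A$.

{\em Case 1:} $A'=\Qbar(t)$.
Then $A \ne A'$, so $\Q \not\subseteq R$.
Thus Theorem~\ref{T:function field} applies, with $\pi$ a prime number.

{\em Case 2:} $A' \ne \Qbar(t)$.
Here we follow Denef's method, as in \cite{Zah02}.
Since $A'$ is a localization of $\Qbar[t]$ that is not a field,
it is contained in the local ring $D=\Qbar[s]_{(s)}$,
where $s=t-c$ for some $c \in \Qbar$.
We have $D=\{a/(1+sb) : a,b \in A'\}$,
so it suffices to prove undecidability over $D$.

The elliptic curve $E\colon Y^2=X^3+X+1$ has nonintegral $j$-invariant $6912/31$,
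so its endomorphism ring is $\Z$.
Consider the equation
\begin{equation}\label{E:local}
	(1+s^2+s^3)\,y^2=\xi^3+s^2\xi+s^3,
\end{equation}
obtained from \eqref{E:twist} for $E'=E$
by writing $1/s$ for the variable and $\xi/s$ for $x$.
A solution with $\xi \in D^\times$ defines a nonconstant morphism $E \to E$
fixing the origin, so it comes from multiplication by some $n \ne 0$.
Conversely, expanding multiplication by $n \ne 0$ at the origin shows that
it gives a solution with $\xi \equiv n^{-2}$ and $y \equiv n^{-3} \pmod{sD}$.
So an element $z \in D$ is congruent modulo $s$ to a nonzero integer
if and only if \eqref{E:local} has a solution with $\xi \in D^\times$,
$y \in D$, and $\xi \equiv zy \pmod{sD}$.
Hence $\Z+sD$ is diophantine over $D$.
A polynomial $f \in \Z[X_1,\ldots,X_n]$ has a zero in $\Z^n$ if and only if
$f(z_1,\ldots,z_n) \in sD$ for some $z_1,\ldots,z_n \in \Z+sD$.
By \cite{Mat70}, this is undecidable.
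\end{proof}

\end{document}
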